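\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\numberwithin{equation}{section}
\def\Ai{\mathrm{Ai}}
\def\Bi{\mathrm{Bi}}
\def\Im{\mathop{\rm Im}\nolimits}
\def\cJ{\mathcal J}
\def\cM{\mathcal M}
\def\cS{\mathcal S}
\def\cF{\mathcal F}
\def\cA{\mathcal A}
\def\cE{\mathcal E}
\def\cI{\mathcal I}
\def\be{\mathbf e}

\title{Recurrence coefficients with power-law decay: A characterization via the continuous and discrete parts of the measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize the measures whose recurrence coefficients approach their limits like a power $n^{-\rho}$, $0<\rho<2$, with nonzero leading constants and with the natural bounds on their differences. The condition is necessary and sufficient. At each endpoint, either the weight vanishes exponentially, or it extends smoothly across the endpoint and the discrete part of the measure is a quadrature rule for this extension. Analyticity is not assumed. The result answers a question of Kreimer, Last and Simon. For $\rho=1$ we also determine when the coefficients have complete expansions in powers of $1/n$. The Airy asymptotics known for a sieved Pollaczek family are shown to hold at every mixed endpoint in the class.

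\medskip\noindent
\textbf{Keywords:} Orthogonal polynomials; long-range Jacobi matrices; inverse spectral problem; accumulating mass points; Pollaczek polynomials; Airy function.

\noindent
\textbf{Mathematics Subject Classification 2020:} 42C05, 47B36, 41A60, 39A06
\end{abstract}

\section{Introduction}

The Riemann-Hilbert method yields precise asymptotics of orthogonal polynomials from their measure. It was developed for absolutely continuous weights by Deift \textit{et al.} \cite{DKMVZ} and Kuijlaars \textit{et al.} \cite{KMVV}, and for discrete weights by Baik \textit{et al.} \cite{BKMM} and Bleher and Liechty \cite{BL}. Particular analytic weights that vanish exponentially at the endpoints have been treated in \cite{ZZ,ZXZ,XZZ}; see Levin and Lubinsky \cite{LL} for such weights under convexity assumptions. Wu, Lin, Xu and Zhao \cite{WLXZ} applied the method to a sieved Pollaczek family, whose measure has a weight on an interval and infinitely many mass points accumulating at one end.

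One may also start from the recurrence coefficients $a_n\to1$, $b_n\to0$. For coefficients of bounded variation, the weight and the polynomials are well understood away from the endpoints $\pm2$; see M\'at\'e and Nevai \cite{MN} and Yafaev \cite{Ya}. Less is known at the endpoints. Zlato\v{s} \cite{Zl} established the Szeg\H{o} condition for a class of coefficients decaying like $1/n$. Kreimer, Last and Simon \cite{KLS} found the asymptotics of the logarithm of the weight for monotone coefficients, with one of the two sequences constant.

Theorems that work in both directions are available for rapid decay \cite{Ge,DS} and for square summable decay \cite{KS}. They do not single out a slow power rate. The authors of \cite{KLS} doubted that strict equivalences were possible for such rates. They asked whether a weight behaving like $\exp(-C(2-x)^{1/2-1/\rho})$, under extra conditions such as analyticity, has coefficients with $|a_n-1|+|b_n|=O(n^{-\rho})$. Since power decay may also produce infinitely many mass points, the full question is this: Which measures, with both components allowed, have coefficients with power-law decay?

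The example in \cite{WLXZ} suggests an answer. After rescaling to $[-2,2]$ it has $a_n=1$ and $b_n=2b/(n+1)$, $b>0$. With $x=2\cos\theta$, its weight and its masses are
\begin{equation}\label{example}
w(x)=\frac{g(x)}{1-e^{-2\pi b/\sin\theta}},\qquad w_k=g(x_k)\left|\frac{dx_k}{dk}\right|,
\end{equation}
where $x_k=2\sqrt{1+b^2/k^2}$, and $g(x)=2b\,e^{-2b\theta/\sin\theta}$ is analytic across $x=2$. Thus one function describes both components.

The purpose of this paper is to show that this matching, together with the alternative of an exponentially vanishing weight, characterizes power-law decay for every exponent in $(0,2)$. The exponents at the two endpoints may differ.

To prove this, we first show that a smooth deformation of the measure, which may move infinitely many mass points, preserves the class of coefficients. Next we solve the direct problem, with an estimate of how the result depends on the coefficients. An iteration based on Abel's integral equation then produces a Jacobi matrix whose measure is a smooth deformation of a given one.

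Several ingredients come from earlier work. The cotangent in Section \ref{stieltjes} is the function used to remove poles in \cite{BKMM,BL,WLXZ}. Almost analytic extensions were applied to orthogonal polynomials by McLaughlin and Miller \cite{MM}. Multiplication of the measure by a positive function is a generalized Toda flow; cf. Ong and Remling \cite{OR}, and see Teschl \cite{Te} for the preservation of spatial asymptotics by the Toda lattice. The normal form in Section \ref{direct} is a version of the usual repeated diagonalization. For Schr\"odinger operators, the continuation of spectral data across a Coulomb threshold is the basis of quantum defect theory \cite{Se}, and regularity at the threshold of attractive potentials is studied in \cite{FS,Su}.

The theorems are stated in Section \ref{results}. Section \ref{stieltjes} describes the Stieltjes transform near the endpoints, and Section \ref{deform} treats deformations. The direct problem is solved in Section \ref{direct}, and the iteration is carried out in Section \ref{abel}. The proofs are completed in Section \ref{proofs}, and Section \ref{comparison} contains a comparison with \cite{KLS} and \cite{WLXZ}.

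\section{Main results: Characterization and Airy asymptotics}\label{results}

Let $\mu$ be a probability measure with compact infinite support. Its orthonormal polynomials satisfy
\begin{equation}\label{rec}
xp_n=a_{n+1}p_{n+1}+b_np_n+a_np_{n-1},\qquad n\ge0,\quad a_0=0 .
\end{equation}
We write $J$ for the Jacobi matrix, and put
$$r_n^\pm=a_n+a_{n+1}\pm b_n-2 .$$

We need two classes of symbols. A sequence belongs to $S^\nu$ if its $k$th differences are $O(n^{\nu-k})$ for all $k\ge0$. The same notation is used for functions of $s\ge1$, with derivatives in place of differences. A function of small $v>0$ belongs to $\cS^\nu$ if its $k$th derivative is $O(v^{\nu-k})$ for all $k\ge0$. It is called \emph{smooth} if it is $C^\infty$ up to $v=0$, and \emph{flat} if it belongs to every $\cS^\nu$.

Two consequences of Landau's inequality will be used repeatedly. A sequence in some $S^\nu$ that is $O(n^{\nu'})$ lies in $S^{\nu''}$ for all $\nu''>\nu'$; we refer to this as \emph{interpolation}. Also, an asymptotic equality between a symbol and a power of the same order may be differentiated.

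Fix exponents $\rho_\pm\in(0,2)$ and real constants $c_\pm\neq0$. We write $J\in\cJ$ if
\begin{equation}\label{classJ}
a_n\to1,\qquad r^\pm\in S^{-\rho_\pm},\qquad r_n^\pm\sim c_\pm n^{-\rho_\pm}.
\end{equation}
When $\rho_\pm=\rho$, this says that $a_n-1$ and $b_n$ lie in $S^{-\rho}$, that $n^\rho(a_n-1)\to\alpha$ and $n^\rho b_n\to\beta$, and that $c_\pm=2\alpha\pm\beta$.

The reflection $x\to-x$ changes the sign of $b_n$ and exchanges the endpoints. We therefore describe only the endpoint $x=2$, drop the index $+$, and set $\sigma=1/\rho-1/2>0$.

We write $\mu\in\cM$ if $d\mu=w\,dx$ on $(-2,2)$, with $w$ positive and $C^\infty$, and if at each endpoint there is a function $\Xi$ with
\begin{equation}\label{Xi}
\Xi\in\cS^{-\sigma},\qquad \Xi(v)\sim\frac{\sqrt\pi\,\Gamma(\sigma)}{2\,\Gamma(1/\rho)}\,|c|^{1/\rho}v^{-\sigma}\quad\mbox{as } v\to0,
\end{equation}
for which the following holds.
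\begin{description}
\item[(R)] \emph{Repulsive endpoint, $c<0$.} For small $v$ we have $w(2-v)=e^{-2\Xi(v)}$. On $[2,\infty)$ the measure consists of at most finitely many masses.
\item[(A)] \emph{Attractive endpoint, $c>0$.} The weight extends across $x=2$ to a positive $C^\infty$ function $g$. On $[2,\infty)$ the measure consists of masses $w_k>0$ at points $2+v_k$, with $v_1>v_2>\cdots\to0$, and for large $k$
\begin{equation}\label{match}
\Xi(v_k)=k\pi,\qquad w_k=\frac{\pi\, g(2+v_k)}{|\Xi'(v_k)|}.
\end{equation}
\end{description}
In case (A), Rolle's theorem shows that the nodes determine $\Xi$ up to a flat function.

\begin{thm}\label{main}
For all $\rho_\pm\in(0,2)$ and $c_\pm\ne0$, we have $J\in\cJ$ if and only if $\mu\in\cM$.
\end{thm}

For Coulomb decay there is a finer statement. Put $\Xi^\flat=\Xi-\log v$ if the endpoint is repulsive and carries a mass, and $\Xi^\flat=\Xi$ otherwise.

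\begin{thm}\label{coulomb}
Let $\rho_\pm=1$ and $c_\pm=2\alpha\pm\beta\ne0$. The coefficients have complete asymptotic expansions
\begin{equation}\label{classical}
a_n\sim1+\frac\alpha n+\sum_{j\ge2}\frac{\alpha_j}{n^j},\qquad b_n\sim\frac\beta n+\sum_{j\ge2}\frac{\beta_j}{n^j}
\end{equation}
if and only if $\mu\in\cM$ and, at each endpoint, $\Xi^\flat-\pi\eta$ is smooth. Here
$$\eta=\frac{|\alpha x+\beta|}{\sqrt{|x^2-4|}},$$
and $x$ is at distance $v$ from the endpoint, inside $[-2,2]$ in case {\rm(R)} and outside in case {\rm(A)}.
\end{thm}

The last theorem describes the polynomials where the oscillatory region ends among the mass points.

\begin{thm}\label{airy}
Let $\mu\in\cM$ and $c=c_+>0$. Put $d_n=\rho c\,n^{-1-\rho}$ and $x=2+r_n^++\zeta d_n^{2/3}$. As $n\to\infty$, uniformly for real bounded $\zeta$,
\begin{equation}\label{airyformula}
p_n(x)=\frac{d_n^{-1/6}}{\sqrt{g(2)}}\Big(\sin\Xi(x-2)\,\Bi(\zeta)-\cos\Xi(x-2)\,\Ai(\zeta)+o(1)\Big).
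\end{equation}
\end{thm}

The degenerate cases $c_\pm=0$ and $\rho_\pm=2$, which include the Jacobi weights, are not covered. Nor do we try to optimize the number of derivatives.

\section{The Stieltjes transform near the endpoints}\label{stieltjes}

Let $m(z)=\int(z-x)^{-1}d\mu(x)$, so that $\bar\partial m=\pi\mu$. Write $E=z-2$ and $y=\Im z$. A $C^\infty$ function is \emph{almost analytic} if its $\bar\partial$-derivative vanishes to infinite order on $\mathbb R$. Smooth real functions have such extensions, symmetric under conjugation \cite[Ch.~8]{DiS}, and we use the same letter for the extension.

Applying this on dyadic intervals, we extend $\Xi$ to a sector around $E>0$. The extension satisfies the same symbol bounds, and $\bar\partial\Xi=O(|E|^{-\sigma-1}|y/E|^M)$ for every $M$, with corresponding bounds on derivatives. Let $\chi$ be an even cutoff in $\arg E$, equal to $1$ near $0$ and supported in a narrow sector. Define
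$$K(z)=\pm i+\chi\,\big(\cot\Xi(E)\mp i\big),\qquad \pm y>0 .$$

\begin{lem}\label{local}
In case {\rm(A)} we have $m=H-\pi gK$ near $z=2$, where $H$ is almost analytic and real on $\mathbb R$. If $g$ and $\Xi$ depend smoothly on a parameter, then so does $H$.
\end{lem}

\begin{proof}
In a narrow sector, $Y=|\Im\Xi|\asymp|y||E|^{-1-\sigma}$ and $|\cot\Xi\mp i|\le Ce^{-2Y}(1+1/Y)$. Since $|y/E|\asymp|y|^{\sigma/(1+\sigma)}Y^{1/(1+\sigma)}$, every derivative of $\bar\partial(gK)$ is $O(|y|^M)$ off the real axis, for every $M$.

By \eqref{match}, the poles of $m$ and $\pi gK$ cancel in $H=m+\pi gK$. So do their jumps on $x<2$. Hence $\bar\partial H$ agrees, away from $z=2$, with a $C^\infty$ function vanishing to infinite order on $\mathbb R$. Thus $H$ is the sum of a $C^\infty$ function and a function holomorphic in a punctured disc.

Both $m$ and $K$ are integrable in the disc, because $\sum_k1/|\Xi'(v_k)|<\infty$. So the singularity is at most a simple pole. It is removable, since $EH\to\mu(\{2\})=0$ along the vertical line. The last assertion follows from the Cauchy-Pompeiu formula on a fixed disc.
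\end{proof}

Let $\mu^{(1)}$ be the measure of the matrix obtained by deleting the first row and column of $J$.

\begin{lem}\label{strip}
We have $\mu\in\cM$ if and only if $\mu^{(1)}\in\cM$, and then their functions $\Xi^\flat$ differ by smooth functions. If $\mu\in\cM$, then after finitely many deletions there are no masses at or beyond a repulsive endpoint.
\end{lem}

\begin{proof}
We use $1/m=z-b_0-a_1^2m^{(1)}$. Thus each transform is the image of the other under a M\"obius map with real polynomial coefficients and constant positive determinant. Such a map preserves smooth nonreal boundary values on $(-2,2)$, and meromorphy off $[-2,2]$.

In case (R) the weight, extended by zero, is $C^\infty$ near $2$. Hence $m=E^jm_*$, with $m_*$ smooth up to the real axis and $m_*(2)\ne0$. Here $j=-1$ if there is a mass at $2$. Otherwise $j\in\{0,1\}$, because $m'(2)<0$. The measure $\mu^{(1)}$ has a mass at $2$ exactly when $j=1$, and $w^{(1)}=w/|a_1m|^2$. This proves the claim in one direction. For the other, apply the same argument to $z-b_0-a_1^2m^{(1)}$.

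In case (A), Lemma \ref{local} shows that the boundary value of the new transform is a smooth real M\"obius image of $K$. Here $K=i$ for $x<2$, and $K=\cot\Xi$ for $x>2$. Factor this map into a rotation followed by an affine map. The rotation fixes $i$ and sends $\cot\Xi$ to $\cot(\Xi+\delta)$, with $\delta$ smooth. So the new transform has the same form as the old one, with new $H$ and $g>0$. Its jump and residues give (A), after a multiple of $\pi$ is added to $\delta$. It is bounded on the vertical line, so there is no mass at $2$.

Finally, in case (R) some shortened matrix is $\le2$. Otherwise there would be infinitely many vectors with separated finite supports and $\langle f,(J-2)f\rangle>0$, and hence infinitely many eigenvalues above $2$. After one more deletion, $2$ is not an eigenvalue. Indeed, an eigenvector would maximize the form of the preceding matrix, and so be an eigenvector of it with first component zero.
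\end{proof}

\section{Smooth deformations of the measure}\label{deform}

In this section $\mu_0,\mu_1\in\cM$ have no masses at or beyond a repulsive endpoint, and $\Xi_1-\Xi_0$ is smooth at both endpoints. A dot denotes $\partial/\partial t$. The intermediate measures are not normalized.

\begin{lem}\label{riccati}
There is a path $\mu_t$, $0\le t\le1$, of positive measures with uniformly bounded supports and $C^1$ moments, such that
\begin{equation}\label{ric}
\dot m=f_0+f_1m+f_2m^2\quad\mbox{on }\mathbb C\setminus\mathbb R .
\end{equation}
Here $f_0\in C^\infty(\mathbb C)$, and $f_1,f_2$ are almost analytic and compactly supported, uniformly in $t$.
\end{lem}

\begin{proof}
Take the weight $w_0^{1-t}w_1^t$, and note that $F=\log(w_1/w_0)$ is smooth on $[-2,2]$. At an attractive endpoint take $g_0^{1-t}g_1^t$ and $\Xi_t=\Xi_0+t\delta$, where $\delta=\Xi_1-\Xi_0$. Define all but finitely many nodes and masses by \eqref{match}. Move the others smoothly, without collisions and with positive masses.

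It suffices to prove \eqref{ric} near each point of the support, locally in $t$. An almost analytic partition of unity then gives $f_1$ and $f_2$, and \eqref{ric} defines $f_0$.

Near an interior point or a repulsive endpoint, $\bar\partial(\dot m-Fm)=-m\bar\partial F$ is $C^\infty$. Hence so is $\dot m-Fm$. Near an isolated mass, $m=H+w_k/(z-x_k)$ with $H$ analytic, and
$$\dot m=\dot H+\frac{\dot w_k}{w_k}(m-H)+\frac{\dot x_k}{w_k}(m-H)^2 .$$
Near an attractive endpoint,
$$\dot K=-\delta(1+K^2)+\delta(\chi^2-\chi)(\cot\Xi_t\mp i)^2 .$$
The last term is $C^\infty$, since it is exponentially small with all derivatives as $E\to0$. Differentiating $m=H-\pi gK$ and substituting $K=(H-m)/(\pi g)$ gives \eqref{ric}.
\end{proof}

Put $\rho_0=\min\rho_\pm$. For $J\in\cJ$ we have
\begin{equation}\label{ab}
a_n=1+\frac12\sum_{j\ge0}(-1)^j(r^++r^-)_{n+j},\qquad b_n=\frac12(r_n^+-r_n^-),
\end{equation}
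so that $a-1$ and $b$ belong to $S^{-\rho_0}$.

\begin{prop}\label{invariance}
If $J_0\in\cJ$, then $J_1\in\cJ$. If moreover $\rho_\pm=1$ and $J_0$ has expansions of the form \eqref{classical}, then so does $J_1$.
\end{prop}

\begin{proof}
\emph{Step 1: the flow.} Put $A_n=\langle\dot\mu,p_n^2\rangle$ and $B_n=a_n\langle\dot\mu,p_{n-1}p_n\rangle$. Differentiating the orthogonality relations of the monic polynomials gives
\begin{equation}\label{flow}
\dot a_n=\tfrac12a_n(A_n-A_{n-1}),\qquad \dot b_n=B_{n+1}-B_n .
\end{equation}
Let $G=(z-J)^{-1}$, and let $\psi_n=\int p_n(z-x)^{-1}d\mu=mp_n-q_n$, where $q_n$ is a polynomial. Then $G_{jk}=p_j\psi_k$ for $j\le k$, and $a_n(p_n\psi_{n-1}-p_{n-1}\psi_n)=1$. For bounded $z$ we have the Combes-Thomas estimate
\begin{equation}\label{CT}
|G_{jk}(z)|\le C|y|^{-1}e^{-|y||j-k|/C},
\end{equation}
where $C$ depends only on a bound for $\|J\|$. Integrating \eqref{ric} over a large circle and using Stokes' formula,
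$$\langle\dot\mu,p_jp_k\rangle=-\frac1\pi\iint p_jp_k\,(m\,\bar\partial f_1+m^2\,\bar\partial f_2).$$
Now
$$p_jp_km=p_j\psi_k+p_jq_k,\qquad p_jp_km^2=m(p_j\psi_k+p_k\psi_j)-\psi_j\psi_k+q_jq_k .$$
The polynomial terms integrate to zero. By \eqref{CT}, the terms $\psi_n^2$ and $\psi_{n-1}\psi_n$ contribute $O(n^{-\infty})$. With $\omega=-(\bar\partial f_1+2m\bar\partial f_2)/\pi=O(|y|^\infty)$, we obtain
\begin{equation}\label{AB}
A_n=\iint\omega\,G_{nn}+O(n^{-\infty}),\qquad B_n=\iint\omega\,a_nG_{n-1,n}+C(t)+O(n^{-\infty}).
\end{equation}

\emph{Step 2: differences.} Extend $J$ to $\mathbb Z$ by a direct sum with the free half-line matrix. Let $\nabla X=X^+-X$, where $X^+_{jk}=X_{j+1,k+1}$. Then $\nabla G=G^+(\nabla J)G$. By Leibniz' rule, $\nabla^k$ of the right-hand sides in \eqref{flow} is, up to $O(n^{-\infty})$, a sum of integrals of products. Each product consists of shifts of $G$ and $J$, and of factors $\nabla^{k_i}J$ with $k_i\ge1$ and $\sum k_i=k$.

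We claim that $\nabla^kJ_t=O(n^{-k-\rho_0})$ for $k\ge1$, uniformly in $t$, and argue by induction on $k$. Let $\|X\|_L$ be the supremum of the entries of $X$, weighted in row $n$ by $\min(1+|n|,L)^{k+\rho_0}$. By \eqref{CT}, products with a single difference contribute at most $C\|\nabla^kJ_t\|_L$. The others contribute $O(1)$ by the induction hypothesis. The constants do not depend on $L$, so Gronwall's inequality proves the claim. The same expansion now gives
$$\nabla A,\ \nabla B,\ \dot a,\ \dot b\ \in S^{-1-\rho_0}.$$

\emph{Step 3: the two endpoints.} Put $\Gamma=((z-b)^2-4a^2)^{-1/2}$, and let
$$F_0(a,b)=\iint\omega\,\Gamma,\qquad F_1(a,b)=\frac12\iint\omega\,(z-b)\Gamma .$$
Compare $J$ with the constant matrix with entries $a_n,b_n$. By \eqref{CT}, the sequences $A_n-F_0(a_n,b_n)$ and $B_n-F_1(a_n,b_n)$ are constant up to $O(n^{-1-\rho_0})$. By interpolation their differences are $O(n^{-2})$. Direct differentiation in $(a,b)$ gives
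$$a\,d\Gamma\pm\tfrac12\,d\big((z-b)\Gamma\big)=\pm\frac{a\,\Gamma}{z-b\mp2a}\,d(2a\pm b).$$
Hence \eqref{flow} and Step 2 yield
$$\dot r^\pm=O(|\nabla r^\pm|+n^{-2})=O(n^{-1-\rho_\pm}+n^{-2}).$$
Since $\rho_\pm<2$, interpolation shows that $r^\pm$ changes by a symbol of order less than $-\rho_\pm$. So $J_1\in\cJ$.

\emph{Step 4: complete expansions.} Suppose that the entries of $J_t$ have expansions in powers of $1/n$ with remainder $O(n^{-\nu})$, uniformly in $t$. This holds for $\nu=1$. Let $J_*$ be the free matrix on $\mathbb Z$, with resolvent $G_*$, and let $W=J_t-J_*$. For an integer $L\ge\nu$ write
$$G=\sum_{l<L}G_*(WG_*)^l+(G_*W)^LG .$$
Expand the entries of $W$ at the site $n+j$ in powers of $1/n$. The coefficients and remainders grow polynomially in $j$. By \eqref{CT} and the translation invariance of $G_*$, the sequences $A_n$ and $B_n$ have expansions with remainder $O(n^{-\nu})$. By interpolation, their differences have expansions with remainder $O(n^{-\nu-1/2})$. Integrating the equations \eqref{flow} for $\log a_n$ and $b_n$ improves $\nu$ to $\nu+1/2$.
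\end{proof}

\section{The direct problem}\label{direct}

A sequence in $S^\nu$ is the restriction of a function in $S^\nu$. To obtain one, convolve with a Schwartz function that equals $\delta_{n0}$ on $\mathbb Z$ and whose Fourier transform is $1$ near $0$ and is supported in $(-2\pi,2\pi)$. We thus regard $a>0$, $b$ and $r^\pm(s)=a(s)+a(s+1)\pm b(s)-2$ as functions of $s\ge1$.

Call $J\in\cJ$ \emph{reduced} if $r_n^\pm<0$ for all $n\ge0$ whenever $c_\pm<0$. Every $J\in\cJ$ becomes reduced after finitely many rows and columns are deleted. Also, any two functions $r^\pm$ as in \eqref{classJ} define a reduced matrix: use \eqref{ab} for large $n$, and put $a_n=1/4$, $b_n=0$ otherwise. For $\gamma>0$ we write $J\equiv_\gamma\hat J$ if $r^\pm-\hat r^\pm\in S^{-\rho_\pm-\gamma}$.

At each endpoint let $N(v)$ be the inverse function of $|r(s)|$, for small $v$. Define the Abel transform
$$\cI F(v)=\frac12\int_v^\infty\frac{F(v')\,dv'}{\sqrt{v'-v}},$$
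where $F$ is first multiplied by a cutoff equal to $1$ near $0$. A change of cutoff adds a smooth function.

Let $\cS_*^\nu$ consist of the functions with $F^{(j)}=O(1+v^{\nu-j})$ for all $j$. By Taylor's formula these are the sums of a polynomial and a member of $\cS^\nu$. Put $\cF^\gamma=\cS_*^{-\sigma+\gamma/\rho}$. The intersection of all $\cF^\gamma$ consists of the smooth functions. Finally, fix
$$0<\epsilon<\min\{\rho_0,\ 1-\rho_+/2,\ 1-\rho_-/2\}.$$

\begin{prop}\label{directprop}
Let $J\in\cJ$ be reduced. Then $\mu\in\cM$, and there are no masses at or beyond a repulsive endpoint. At each endpoint,
$$R(J):=\Xi-\cI N\in\cF^\epsilon .$$
If $\hat J$ is also reduced and $\hat J\equiv_\gamma J$, then $R(\hat J)-R(J)\in\cF^{\gamma+\epsilon}$.
\end{prop}

We work with the family $(1-t)J+t\hat J$, $0\le t\le1$, and with real $E=x-2$, $|E|\le E_0$, where $E_0$ is small.

\subsection{A normal form for the transfer matrix}

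Put $V=E-r(s)$. For a solution $u$ of the recurrence, $U(n)=(u_n,\,a_n(u_n-u_{n-1}))^T$ satisfies $U(n+1)=T(n)U(n)$, where
$$T(s)=\begin{pmatrix}1+V/a(s+1)&1/a(s+1)\\ V&1\end{pmatrix}.$$
If $cE>0$, there is a turning point $N=N(|E|)\asymp|E|^{-1/\rho}$. By the implicit function theorem, $\partial_E^j\partial_t^kN=O(N^{1-k\gamma}|E|^{-j})$. Introduce the scales
$$\lambda=\big(V^2+s^{-4(1+\rho)/3}\big)^{1/4},\qquad \ell=\frac{s\lambda^2}{\lambda^2+s^{-\rho}},\qquad \Lambda=\lambda\ell,\qquad \ell_*=N^{(1+\rho)/3}.$$
Outside $[N/2,2N]$, and everywhere if $cE\le0$,
$$\lambda^2\asymp|E|+s^{-\rho},\qquad \ell\asymp s,\qquad \Lambda\gtrsim s^{1-\rho/2}.$$
In $[N/4,4N]$ we have $\ell\asymp\ell_*+|s-N|$ and $\Lambda\asymp(\ell/\ell_*)^{3/2}$. Consequently
\begin{equation}\label{summable}
\sum_{\Lambda(j)\ge L}\lambda(j)\Lambda(j)^{-2}\le C/L .
\end{equation}

For a positive weight $W$, we write $F\in\cA(W)$ if $F(s,E,t)$ is $C^\infty$ and
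$$|\partial_s^i\partial_E^j\partial_t^kF|\le C_{ijk}\,W\,\ell^{-i}\,(|E|+s^{-\rho})^{-j}s^{-k\gamma}.$$
The derivatives in $E$ and $t$ are taken at fixed $s-N$ in $[N/4,4N]$, and at fixed $s$ outside $[N/2,2N]$. The two conventions give equivalent conditions on the overlap.

Since $V=-(s-N)\int_0^1r'(N+\theta(s-N))\,d\theta$ near the turning point, we have $V\in\cA(\lambda^2)$. Hence each of $\lambda,\ell,\Lambda$ lies in the class with itself as weight. Also $a-1\in\cA(s^{-\rho_0})$. For the weights used below, $F\in\cA(W)$ implies $F(s+1)-F(s)\in\cA(W/\ell)$.

\begin{lem}\label{normal}
There are a real matrix $P=\mathrm{diag}(\lambda^{-1/2},\lambda^{1/2})P_1$ of determinant $1$, and a function $\phi\ge0$ vanishing where $\Lambda\le\Lambda_0$, such that
\begin{equation}\label{nf}
P(s+1)^{-1}T(s)P(s)=e^{\phi\Sigma}(I+\cE),\qquad \Sigma=\begin{pmatrix}0&1\\ \mathrm{sgn}\,V&0\end{pmatrix}.
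\end{equation}
Here $\Lambda_0$ is a large constant, $\cE\in\cA(\lambda\Lambda^{-M})$ for every $M$, and
\begin{equation}\label{Pphi}
P_1-I\in\cA(\lambda+s^{-\rho_0}+\Lambda^{-1}),\qquad \phi-\lambda\in\cA(\lambda^3+\lambda s^{-\rho_0}+\ell^{-1}).
\end{equation}
\end{lem}

\begin{proof}
First let $\Lambda$ be large. Then $s$ is large, $\lambda$ is small, and $|V|/\lambda^2-1\in\cA(\Lambda^{-4/3})$. Conjugation by the diagonal factor turns $T$ into $e^{\lambda Z}$, where $Z$ is traceless and $Z-\Sigma\in\cA(\lambda+s^{-\rho_0}+\Lambda^{-1})$. A further conjugation, depending smoothly on $Z$, turns $\lambda Z$ into $\phi\Sigma$. Here $2+V/a(s+1)$ equals $2\cos\phi$ or $2\cosh\phi$, so \eqref{Pphi} holds. Since $P(s+1)^{-1}P(s)-I\in\cA(1/\ell)$, we get \eqref{nf} with $\cE\in\cA(\lambda/\Lambda)$.

Suppose $I+\cE=e^X$, with $X\in\cA(\lambda\Lambda^{-k})$ traceless and $k\ge1$. Write $X=x_0\Sigma+X_\perp$, where $X_\perp$ anticommutes with $\Sigma$. On such matrices the map $Y\mapsto e^{-\phi\Sigma}Ye^{\phi\Sigma}-Y$ has eigenvalues $e^{\pm2\phi}-1$ or $e^{\pm2i\phi}-1$, of size $\lambda$. Hence $X_\perp$ is the image of some $Y\in\cA(\Lambda^{-k})$.

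Replace $P$ by $Pe^Y$, and $\phi$ by $\phi+x_0$. The new error consists of $Y(s+1)-Y(s)$ and of products containing $X$ and a factor in $\cA(\Lambda^{-1})$. So it lies in $\cA(\lambda\Lambda^{-k-1})$.

Sum the corrections asymptotically, with cutoffs in $\Lambda$. Finally cut off $\phi$ and $\log P_1$ in $\Lambda_0\le\Lambda\le2\Lambda_0$. Where $\Lambda$ is bounded, only $\cE\in\cA(\lambda)$ is required, and this holds because $1/\ell\lesssim\lambda$.
\end{proof}

\subsection{Connection formulas}

Put $\xi_n=P(n)^{-1}U(n)$ and $\be=(1,1)^T/\sqrt2$, and let
$$\Omega(\phi)=\begin{pmatrix}\cos\phi&\sin\phi\\-\sin\phi&\cos\phi\end{pmatrix}.$$
Where $V<0$, set $D=e^{\phi\Sigma}=\Omega(\phi)$. Elsewhere set
$$D=e^{-\phi}e^{\phi\Sigma}=\be\be^T+e^{-2\phi}(I-\be\be^T).$$
In both cases $\|D\|=1$. For an interval $I$ write $\Phi_I=\sum_{j\in I}\phi(j)$, and put $\Phi=\Phi_{[1,N)}$.

Using cutoffs in $s^\rho E/c$ and in $s/N$, split $\cE=\cE_0+\cE_1+\cE_2$ as follows. If $cE\le0$, then $\cE_0=\cE$. Otherwise $\cE_0$ is supported in $s\le N/4$, $\cE_1$ is supported in $[N/2,2N]$, and $\cE_2$ is supported where $s\gtrsim N$ and $|s-N|\gtrsim N$. All derivatives of $\cE_0$ and $\cE_2$ are $O(s^{-\infty})$, uniformly in $E$.

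Let $\Pi_0$ be the ordered product of the matrices $D(j)(I+\cE_0(j))$ over $I_0=[1,N/4]$. Let $\Pi_1$ be the product of $D(j)(I+\cE_1(j))$ over $(N/3,3N)$. Define
\begin{align*}
Q&=\Omega(-\Phi_{I_0})\Pi_0,& \tau^T&=\be^T\Pi_1\,\Omega(-\Phi_{(N/3,N)})&&\mbox{if }c>0,\\
Q&=\be^T\Pi_0,& \tau&=\Omega(-\Phi_{(N,3N)})\,\Pi_1\be&&\mbox{if }c<0.
\end{align*}
For $cE\le0$, we define $Q$ as the limit with $I_0=[1,n]$, $n\to\infty$. Flatness below includes derivatives in $t$.

\begin{lem}\label{connection}
The function $Q$ is $C^\infty$ in $(E,t)$ for $|E|\le E_0$. For $cE>0$,
\begin{equation}\label{tau}
|\tau|\asymp1,\qquad \partial_E^j\partial_t^k\tau=O(|E|^{-j}N^{-k\gamma}),
\end{equation}
and
\begin{align}
\lim_{n\to\infty}e^{-\Phi_{(N,n)}}\be^T\xi_n&=\big(\tau^T\Omega(\Phi)+{\rm flat}\big)Q\,\xi_1&&\mbox{if }c>0,\label{conA}\\
\lim_{n\to\infty}\Omega(-\Phi_{(N,n)})\,\xi_n&=e^{\Phi}\big(\tau Q+{\rm flat}\big)\xi_1&&\mbox{if }c<0.\label{conR}
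\end{align}
\end{lem}

\begin{proof}
Expand each product in powers of $\cE$, and consider a term with insertions at $j_1<\dots<j_p$. Between insertions, the factors $D$ combine into at most two matrices of the forms $\Omega(\Psi)$ and $\be\be^T+e^{-2\Psi}(I-\be\be^T)$, where $\Psi$ is a sum of values of $\phi$. At a free end they cancel against the compensating rotation, or act trivially on $\be$.

In $Q$, only the factors $D(j)$ with $j\le j_p$ remain. Their derivatives cost powers of $j_p$, which the decay of $\cE_0$ absorbs. Hence the terms of order $p$ sum to $O(C^p/p!)$, with any fixed number of derivatives. So $Q$ is $C^\infty$.

To treat $\tau$, let $j$ run through the lattice $N+h+\mathbb Z$, and call the result $\tau(h,E,t)$. Only the factors $D(j)$ with $j$ between $N$ and an insertion remain. Since $\phi$ vanishes near $N$, the result is $C^\infty$, and it is $1$-periodic in $h$. Any product of the operators $\ell_*\partial_h$, $E\partial_E$ and $N^\gamma\partial_t$, applied to a sum $\Psi$, gives $O(\max_i\Lambda(j_i))$. The decay of $\cE_1$ in $\Lambda$ absorbs these factors. By \eqref{summable}, all such derivatives of $\tau$ are bounded.

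Each derivative in $h$ thus gains a factor $\ell_*^{-1}$, a positive power of $|E|$. By periodicity, $\tau(h,E,t)$ differs from its mean in $h$ by a flat function. Putting $h=-N$ proves the upper bounds in \eqref{tau}.

For the lower bound, take $L$ large. By \eqref{summable}, the factors with $V>0$ and $\Lambda\ge L$ move $\be$, or $\be^T$, by less than $1/2$. The product of the other factors has a bounded inverse.

Finally, expand the left sides of \eqref{conA} and \eqref{conR} in the same way. The terms containing $\cE_2$ have a flat sum, because derivatives cost only powers of $\max(N,j_p)$. The other terms give the right sides. For \eqref{conR} we also use $\Phi_{(N/4,N/3)}\gtrsim N^{1-\rho/2}$, which makes the corresponding factor $e^{-2\Psi}$ flat.
\end{proof}

\begin{lem}\label{phase}
For $cE>0$ and $v=|E|$, the function $F=\Phi-\cI N$ satisfies
\begin{equation}\label{rem}
\partial_v^j\partial_t^kF=O\big(1+v^{-\sigma+(\epsilon+k\gamma)/\rho-j}\big).
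\end{equation}
\end{lem}

\begin{proof}
Fix a large integer $s_0$. Integration by parts shows that $\int_{s_0}^N|V|^{1/2}ds-\cI N$ is smooth in $(v,t)$. The terms of $\Phi$ with index below $s_0$ are smooth too. It remains to compare the rest of the sum with this integral. Take a partition $\chi_0+\chi_1=1$ in the variable $s/N$, with $\chi_0$ supported in $s\le N/2$ and $\chi_1$ in $s\ge N/4$.

By \eqref{Pphi}, both $\chi_0(\phi-|V|^{1/2})$ and $\partial_s(\chi_0\phi)$ lie in $\cA(s^{-\rho/2-\epsilon'})$ for some $\epsilon'>\epsilon$. By Euler's summation formula, the derivatives of this part of $F$ are bounded by
$$C+C\int_1^Ns^{-\rho/2-\epsilon'-k\gamma+j\rho}\,ds,$$
which gives \eqref{rem}.

The function $\chi_1\phi\,1_{s<N}$ is $C^\infty$ and has compact support. The periodicity argument of Lemma \ref{connection} shows that its sum equals its integral up to a flat function. Differentiate $\int^N\chi_1(\phi-|V|^{1/2})\,ds$ at fixed $s-N$. By \eqref{Pphi}, any product of $E\partial_E$ and $N^\gamma\partial_t$ gives at most
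$$C\int_{N/4}^N(\lambda s^{-\rho_0}+\ell^{-1})\,ds\le C(N^{1-\rho/2-\rho_0}+\log N).$$
This also gives \eqref{rem}.
\end{proof}

\subsection{Proof of Proposition \ref{directprop}}

We use the theorem of M\'at\'e and Nevai \cite{MN}. If $a_n\to1$, $b_n\to0$ and both sequences have bounded variation, then $d\mu=w\,dx$ on $(-2,2)$, with $w$ positive and continuous, and
$$p_n^2-p_{n-1}p_{n+1}\to\frac{\sqrt{4-x^2}}{2\pi w(x)} .$$
Take $u_n=p_n$ and $x=2\cos\theta$. The left side is $\det(U(n+1),U(n))+o(1)$, and by \eqref{nf} this equals $|\xi_n|^2\sin\theta+o(1)$. Hence
\begin{equation}\label{weight}
w(x)=\frac1{\pi\lim|\xi_n|^2}.
\end{equation}

On a compact subset of $(-2,2)$, the matrix $T(s)$ is conjugate to a rotation through an angle near $\theta$ when $s$ is large. The proof of Lemma \ref{normal} applies with $\lambda=1$ and $\ell=\Lambda=s$, since $e^{2i\theta}\ne1$. The smoothness of $Q$ and \eqref{weight} show that $w$ is $C^\infty$ there. By Weyl's theorem, $\mu$ is discrete outside $[-2,2]$.

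\emph{The case $c<0$.} Since $J$ is reduced, both components of $U(n)$ are positive for $u=p$ and $E\ge0$. So $p_n$ increases, and there are no masses in $[2,\infty)$. At $E=0$ it also follows that $\be^T\xi_n\ge|\xi_n|/2$ for large $n$. The part of $\Pi_0$ beyond $n$ moves $\be^T$ by $o(1)$. Therefore $Q\xi_1\ne0$ at $E=0$. By \eqref{conR} and \eqref{weight}, condition (R) holds with
$$\Xi=\Phi+\log|\tau|+{\rm smooth}.$$

\emph{The case $c>0$.} Let $Z_p$ and $Z_q$ be the vectors $Q\xi_1$ for the solutions $p_n$ and $q_n$. They are $C^\infty$ across $E=0$. Moreover $\det(Z_p,Z_q)=\det Q$, which equals $1$ for $E\le0$. So there are $C^\infty$ functions $\delta$ and $H$ with
$$Z_p=|Z_p|\binom{\sin\delta}{\cos\delta},\qquad Z_q=HZ_p+\frac{\det Q}{|Z_p|}\binom{-\cos\delta}{\sin\delta}.$$
Put $g=\det Q/(\pi|Z_p|^2)$. By \eqref{weight}, $w=g$ for $E<0$.

For $E>0$, the row vector in brackets in \eqref{conA} is a positive multiple of $(\cos\vartheta,\sin\vartheta)$, where $\vartheta=\Phi+\arg\tau+{\rm flat}$. The limit in \eqref{conA} vanishes for the square summable solution $mp_n-q_n$. Solving for $m$, we find
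$$m=H-\pi g\cot\Xi,\qquad \Xi=\vartheta+\delta=\Phi+\arg\tau+{\rm smooth}.$$
The poles and residues give \eqref{match}, after a multiple of $\pi$ is added to $\Xi$. At $E=0$ we have $|\xi_n|\asymp1$, so that $|U(n)|\gtrsim n^{-\rho/4}$. This is not square summable, and there is no mass at $2$.

In both cases \eqref{tau} and Lemma \ref{phase} show that $\Xi-\cI N$ satisfies \eqref{rem}. Taking $k=0$ gives $R(J)\in\cF^\epsilon$. Taking $k=1$ and integrating in $t$ gives the estimate for $R(\hat J)-R(J)$. Finally, $N(v)\sim(|c|/v)^{1/\rho}$, and a Beta integral gives \eqref{Xi}. \qed

\section{Abel inversion and iteration}\label{abel}

The transform $\cI F(v)=\frac12\int_0^\infty F(v+u)u^{-1/2}du$ commutes with differentiation. Hence it maps $\cS_*^\nu$ into $\cS_*^{\nu+1/2}$, unless $\nu+1/2$ is a nonnegative integer. In particular it preserves smoothness. Since $\cI^2F=\frac\pi4\int_v^\infty F$, its inverse modulo smooth functions is
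\begin{equation}\label{inv}
\cI^{-1}F=-\frac4\pi\,\cI F' .
\end{equation}
By the inverse function theorem, $J\equiv_\gamma\hat J$ holds if and only if $N-\hat N\in\cS^{(\gamma-1)/\rho}$ at both endpoints. We write $\Xi(J)$ for the function given by Proposition \ref{directprop}.

\begin{prop}\label{solve}
Let $J\in\cJ$ be reduced, and let $\gamma>\gamma'>0$. Suppose that at each endpoint a function $\Xi$ is given with $\Xi-\Xi(J)\in\cF^\gamma$. Then there is a reduced $\hat J\equiv_{\gamma'}J$ such that $\Xi-\Xi(\hat J)$ is smooth at both endpoints.
\end{prop}

\begin{proof}
Decreasing $\gamma$ slightly, we may assume that $(\gamma+k\epsilon-1)/\rho_\pm\notin\frac12\mathbb Z$ for all $k\ge0$. By \eqref{inv}, $\cI^{-1}(\Xi-\Xi(J))$ is the sum of a polynomial and a function $N_1\in\cS^{(\gamma-1)/\rho}$. We discard the polynomial, whose Abel transform is smooth.

Replace $N$ by $N+N_1$ at both endpoints. This defines a reduced matrix $J_1\equiv_\gamma J$. Modulo smooth functions,
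$$\Xi-\Xi(J_1)=R(J)-R(J_1),$$
and this lies in $\cF^{\gamma+\epsilon}$ by Proposition \ref{directprop}. Repeating the step, we obtain matrices $J_k$ with
$$J_{k+1}\equiv_{\gamma+k\epsilon}J_k,\qquad \Xi-\Xi(J_k)\in\cF^{\gamma+k\epsilon}.$$
Asymptotic summation of the corrections to $r^\pm$ gives a reduced $\hat J$ with $\hat J\equiv_{\gamma+k\epsilon}J_k$ for all $k$. By Proposition \ref{directprop} and the mapping property of $\cI$, we have $\Xi(\hat J)-\Xi(J_k)\in\cF^{\gamma+k\epsilon}$. So $\Xi-\Xi(\hat J)$ lies in every $\cF^{\gamma+k\epsilon}$, and it is smooth.
\end{proof}

\section{Proofs of the theorems}\label{proofs}

\subsection{Proof of Theorem \ref{main}}

If $J\in\cJ$, delete rows and columns until it is reduced. Proposition \ref{directprop} and Lemma \ref{strip} give $\mu\in\cM$.

Conversely, let $\mu\in\cM$. By Lemma \ref{strip} we may assume that there are no masses at or beyond a repulsive endpoint. At each endpoint put $N=\cI^{-1}\Xi$. By \eqref{Xi} and \eqref{inv}, $N\in\cS^{-1/\rho}$ and $N(v)\sim(|c|/v)^{1/\rho}$. The inverse functions, with the signs of $c_\pm$, define a reduced matrix $J'\in\cJ$. By Proposition \ref{directprop}, $\Xi-\Xi(J')\in\cF^\epsilon$.

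Proposition \ref{solve} gives a reduced $\hat J\in\cJ$ such that $\Xi-\Xi(\hat J)$ is smooth. Apply Proposition \ref{invariance}, with $\mu_0$ the measure of $\hat J$ and $\mu_1=\mu$. It follows that $J\in\cJ$. \qed

\subsection{Proof of Theorem \ref{coulomb}}

Take a large integer $\kappa$, and consider the Pollaczek matrix $J^P$, with
$$a_n^2=\frac{n(n+2\kappa-1)}{(n+\kappa-\alpha)(n+\kappa-\alpha-1)},\qquad b_n=\frac\beta{n+\kappa-\alpha}.$$
It satisfies \eqref{classical}. It is reduced, because $r_n^\pm\le c_\pm/(n+\kappa)+O((n+\kappa)^{-2})$ uniformly in $n$ and $\kappa$. Its measure is known \cite{CI}, \cite[Ch.~5]{Is}. With $x=2\cos\theta$ and $\varphi=(\alpha x+\beta)/(2\sin\theta)$, the weight is a constant multiple of
$$(\sin\theta)^{2\kappa-1}e^{(\pi-2\theta)\varphi}\,|\Gamma(\kappa+i\varphi)|^2 .$$
Near an attractive endpoint, the mass points are the solutions of $\eta\in\mathbb Z$. Since
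$$|\Gamma(\kappa+i\varphi)|^2=\frac{\pi\varphi}{\sinh\pi\varphi}\prod_{j=1}^{\kappa-1}(j^2+\varphi^2),$$
the function $\Xi(J^P)-\pi\eta$ is smooth at both endpoints.

Suppose that $\mu$ satisfies the condition of the theorem. Lemma \ref{strip} removes the masses at or beyond repulsive endpoints. Then Proposition \ref{invariance}, with $J_0=J^P$, gives \eqref{classical}.

Conversely, let $J$ satisfy \eqref{classical}. By Lemma \ref{strip} we may assume that it is reduced. We claim that for every integer $k\ge1$ there is a reduced $J'\equiv_kJ$ with $\Xi(J')-\pi\eta$ smooth. For $k=1$ take $J'=J^P$.

Given such a $J'$, it has complete expansions by the part just proved. Thus for both $J$ and $J'$ the function $|r|$ is smooth in $1/s$, and $N(v)-|c|/v$ is smooth. So the Abel transforms differ by a smooth function, and Proposition \ref{directprop} gives
\begin{equation}\label{boot}
\Xi(J)-\pi\eta\in\cF^{k+\epsilon}.
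\end{equation}
Proposition \ref{solve} now provides a reduced $J''\equiv_{k+\epsilon/2}J$ with $\Xi(J'')-\pi\eta$ smooth. Both $J$ and $J''$ have expansions in integer powers of $1/n$. Hence $J''\equiv_{k+1}J$, which proves the claim. Therefore \eqref{boot} holds for all $k$, and $\Xi(J)-\pi\eta$ is smooth. \qed

\subsection{Proof of Theorem \ref{airy}}

By Theorem \ref{main}, $J\in\cJ$. The analysis of an attractive endpoint in Section \ref{direct} did not require $J$ to be reduced. Let $u^1$ and $u^2$ be the solutions for which $Q\xi_1$ equals $(-\sin\vartheta,\cos\vartheta)^T$ and $(\cos\vartheta,\sin\vartheta)^T$. Then $u^1$ is square summable, and
\begin{equation}\label{pu}
p_j=|Z_p|\,(u^1_j\cos\Xi+u_j^2\sin\Xi),\qquad |Z_p|\to(\pi g(2))^{-1/2}\quad\mbox{as }E\to0 .
\end{equation}

Put $\zeta_j=\zeta+(j-n)d_n^{1/3}$ and $y_i(\zeta_j)=d_n^{1/6}u^i_j$. On bounded intervals, the recurrence is a consistent discretization of Airy's equation with mesh $d_n^{1/3}\to0$. The vectors $\xi_j$ are bounded there. So along subsequences the $y_i$, and their difference quotients, converge locally uniformly to solutions of Airy's equation and their derivatives. The Wronskian of the limits is $-1$.

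By \eqref{summable} and \eqref{Pphi}, the limits have the property that the two vectors $(|\zeta|^{1/4}y_i,|\zeta|^{-1/4}y_i')$ become orthonormal as $\zeta\to-\infty$. Hence $(y_1,y_2)$ is an orthogonal transform of $\sqrt\pi(\Ai,\Bi)$. Where $V>0$, a solution whose modulus starts to increase with constant sign keeps increasing. So $|u_j^1|$ decreases for $j>N$, and
$$(y_1,y_2)=\pm\sqrt\pi\,(\Ai,-\Bi).$$

By continuity the sign is constant for small $E$. To find it, take $\Xi=(k+\frac12)\pi$. There are $k$ mass points above $x$, so $p_j(x)$ has the sign $(-1)^k$ for large $j$. By the monotonicity just noted, this is also its sign at $j\approx N$. Hence $y_2=\sqrt\pi\,\Bi$, and \eqref{pu} gives \eqref{airyformula}. \qed

\section{Asymptotic quantities and comparison with known results}\label{comparison}

\subsection{The turning points}

Let $\mu\in\cM$, and let $v_n^*$ be the small solution of
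$$-\frac2\pi\int_{v^*_n}^{v_0}\frac{\Xi'(v)\,dv}{\sqrt{v-v^*_n}}=n,$$
where $v_0>0$ is small and fixed. Proposition \ref{directprop}, Lemma \ref{strip} and \eqref{inv} give $|r_n|=v^*_n(1+O(n^{-\epsilon}))$. Thus $2+r_n$ plays the role of the Mhaskar-Rakhmanov-Saff number, at endpoints of both types.

\subsection{Comparison with \cite{KLS}}

For $a_n=1$ and $b_n=-Cn^{-\rho}$, the constant in \eqref{Xi} agrees with the one found in \cite{KLS}. Theorem \ref{main} shows in addition that the measure satisfies (A) at $x=-2$.

In the inverse direction, consider
$$w(x)=h(x)(2-x)^{\nu_+}(2+x)^{\nu_-}\exp\big(-C_+(2-x)^{-\sigma_+}-C_-(2+x)^{-\sigma_-}\big),$$
with $h$ positive and $C^\infty$ on $[-2,2]$, $\nu_\pm$ real, and $C_\pm,\sigma_\pm>0$. After normalization this weight belongs to $\cM$, with $\rho_\pm=2/(2\sigma_\pm+1)$. Hence $r_n^\pm\sim c_\pm n^{-\rho_\pm}$ and $|a_n-1|+|b_n|=O(n^{-\rho_0})$. This is the conclusion asked for in \cite{KLS}, and Theorem \ref{main} gives it for all of $\cM$.

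\subsection{Comparison with \cite{WLXZ}}

For the measure \eqref{example} we have $\rho_\pm=1$ and $c_\pm=\pm2b$. At $x=2$,
$$\Xi=\frac{2\pi b}{\sqrt{x^2-4}},\qquad g(2)=2be^{-2b},\qquad d_n=\frac{2b}{n^2}.$$
The amplitude in \eqref{airyformula} is therefore $e^b(2b)^{-2/3}n^{1/3}$. Both this amplitude and the combination of Airy functions agree with the leading term of \cite[Theorem 1(iv)]{WLXZ}.

The continuity at the endpoint of the auxiliary function $r(x)$ in \cite{WLXZ} is the lowest order case of the matching condition \eqref{match}. By Theorem \ref{main}, power-law decay in the sense of \eqref{classJ} forces this matching to all orders. For instance, if the discrete part of \eqref{example} is multiplied by a positive constant other than $1$, the resulting coefficients belong to no class $\cJ$.

\end{document}
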